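\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem~A}
\newtheorem*{theoB}{Theorem~B}
\newtheorem*{theoC}{Theorem~C}

\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\Pnf}{\Psi_{\mathrm{nf}}}

\begin{document}

\title[A short proof of the realization of moduli]{A short proof of the realization of analytic moduli for parabolic Dulac germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marde\v si\'c and Resman realized sequences of horn maps by parabolic germs on standard quadratic domains, and by parabolic generalized Dulac germs on standard linear domains. We derive both theorems from one weighted Cauchy--Pompeiu integral and the contraction principle, with no Gevrey estimates. As a complement, a change of kernel gives realization by generalized Dulac germs on standard quadratic domains.
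\end{abstract}

\maketitle

\section{Introduction and main definitions}

The return map of a hyperbolic polycycle of a planar analytic vector field is a \emph{Dulac germ}: it extends to a large domain in the Riemann surface of the logarithm and has a power-logarithmic expansion there \cite{Il}. Marde\v si\'c and Resman \cite{MR1} classified the parabolic ones, and the wider class of parabolic \emph{generalized Dulac germs}, by their formal class and a doubly infinite sequence of \emph{horn maps}. In \cite{MR2} they solved the inverse problem, extending the classical realization theorem for holomorphic parabolic germs \cite{Ma,Vo}. Here we give a shorter proof of their two theorems.

We keep the plan of \cite{MR2}: perturb the Fatou coordinate of the normal form until it has the prescribed transition maps, and then recover the germ from the Abel equation. In \cite{MR2} the perturbation is a limit of infinite sums of Cauchy--Heine integrals. Most of the work there has two sources, and we remove both.

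First, each Cauchy--Heine integral has a logarithmic singularity at the endpoint of its path, so the iterates must be controlled region by region, through their exponentials. We use a single area integral instead. It is bounded up to the boundary, and the iteration becomes a contraction in the supremum norm.

Second, those integrals expand in possibly divergent series in $1/\log z$, so $\log$-Gevrey bounds must be proved and carried through the whole construction. We insert a weight in the kernel. On a linear domain the weight $e^{\log^2z}$ makes the perturbation flat, and the germ simply inherits the expansion of its normal form.

The tools are known. Realization by a fixed point of a nonlinear Cousin problem appears in the work of Sch\"afke and Teyssier \cite{ST} on saddle-nodes, and of Teyssier \cite{Te} on holomorphic parabolic germs. Solving a Cousin problem by a cut-off and a $\bar\partial$-equation is classical \cite[Chapter~I]{Ho}, as are weighted Cauchy kernels, see e.g.\ \cite{BA}. No lemma of \cite{MR2} is used.

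\subsection{Main definitions}
We follow \cite{MR1,MR2}. For $z$ in the Riemann surface of the logarithm, put
$$\zeta=x+iy=-\log z,\qquad \bl=1/\zeta .$$
We regard functions of $z$ also as functions of $\zeta$, and primes denote $d/d\zeta$. A function $G$ is called \emph{real} if $G(\bar\zeta)=\overline{G(\zeta)}$.

In the $\zeta$-chart, a \emph{standard quadratic domain} is the image of $\{\operatorname{Re}\eta>0,\ |\eta|>R\}$ under $\eta\mapsto\eta+C(\eta+1)^{1/2}$, where $C,R>0$. A \emph{standard linear domain} is a set $\{|y|<ax-b\}$, where $a>0$, $b\geq0$. Given $m\in\mathbb Z$ and $\rho\in\mathbb R$, a holomorphic germ $f$ on such a domain is \emph{prenormalized, of formal class $(2,m,\rho)$}, if it preserves $\mathbb R_+=\{\arg z=0\}$ and, uniformly on the domain,
\begin{equation}\label{eq:pre}
f(z)=z-z^2\bl^m+\rho z^3\bl^{2m+1}+O(z^3\bl^{2m+2}).
\end{equation}

The horn maps of $f$ are defined as follows \cite[Proposition~2.2 and Section~3]{MR1}. The germ has attracting petals $V_j^+$ and repelling petals $V_j^-$, $j\in\mathbb Z$, bisected by $\arg z=2j\pi$ and $\arg z=(2j-1)\pi$ respectively. A petal contains, around its bisector, small sectors of every opening less than $2\pi$, and its points tend to $0$ under iteration of $f$, resp.\ $f^{-1}$. The \emph{Fatou coordinate} $\Psi_j^\pm$ is the holomorphic solution of $\Psi\circ f=\Psi+1$ on $V_j^\pm$ that is asymptotic to $z^{-1}\bl^{-m}$ in these sectors. It is unique up to an additive constant. The \emph{horn maps} $h_0^j,h_\infty^j\in\mathrm{Diff}(\mathbb C,0)$ are determined by the following relations, for small $z$:
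\begin{equation}\label{eq:horn}
\begin{aligned}
e^{-2\pi i\Psi_{j-1}^+}&=h_0^j\big(e^{-2\pi i\Psi_j^-}\big)&&\text{along }\arg z=(4j-3)\pi/2,\\
e^{2\pi i\Psi_j^-}&=h_\infty^j\big(e^{2\pi i\Psi_j^+}\big)&&\text{along }\arg z=(4j-1)\pi/2.
\end{aligned}
\end{equation}
We say that $f$ \emph{realizes} $(h_0^j,h_\infty^j)_{j\in\mathbb Z}$ if \eqref{eq:horn} holds for some choice of the additive constants.

\begin{defi}[Parabolic generalized Dulac germs, \cite{MR1}]\label{def:gD}
A prenormalized germ $f$ is a \emph{parabolic generalized Dulac germ} if, on each petal and for each $n$,
$$f(z)=z+\sum_{k=1}^nz^{\alpha_k}P_k(\bl)+o(z^{\alpha_n+\delta_n}),\qquad\delta_n>0.$$
The exponents $2=\alpha_1<\alpha_2<\cdots$ tend to infinity and lie in a finitely generated semigroup of positive reals. The holomorphic coefficient $P_k$ may depend on the petal, but on all petals it has the same real Laurent series as its $\log$-Gevrey expansion of some order $\mu>1/2$.
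\end{defi}

The last condition bounds the remainder after the terms of degree less than $N$, for $N\ge2$ and on proper subsectors, by $\mathrm{const}\cdot\mu^{-N}(\log N)^Ne^{-N/\log N}|\bl|^N$. It makes the expansion of $f$ unique \cite[Corollary~4.4]{MR1}. All our coefficients $P_k$ will be real Laurent \emph{polynomials}, independent of the petal, for which the condition is trivial. If the $P_k$ are polynomials in $\bl^{-1}$ and the expansion is uniform on a standard quadratic domain, then $f$ is a \emph{parabolic Dulac germ}.

\section{Main results}

Fix $m\in\mathbb Z$ and $\rho\in\mathbb R$. Let $\kappa\in\{\frac12,1\}$. We call a sequence $(h_0^j,h_\infty^j)_{j\in\mathbb Z}$ in $\mathrm{Diff}(\mathbb C,0)$ \emph{$\kappa$-admissible} if it is symmetric,
\begin{equation}\label{eq:sym}
(h_0^{1-j})^{-1}(t)=\overline{h_\infty^j(\bar t)},\qquad j\in\mathbb Z,
\end{equation}
and if there are $d,C,K,K_1>0$ such that, for every $j$, both germs $h_{0,\infty}^j$ converge and satisfy
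\begin{equation}\label{eq:adm}
|h_{0,\infty}^j(t)-t|\le d|t|^2\qquad\text{for }|t|<s_j:=K_1\exp\big(-Ke^{C|j|^\kappa}\big).
\end{equation}
These are the hypotheses of \cite{MR2}, except that we omit a bound on the derivatives, which we do not need.

\begin{theoA}[Realization on a standard quadratic domain, \cite{MR2}]
Every $\frac12$-admissible sequence is realized by a prenormalized germ of formal class $(2,m,\rho)$ on a standard quadratic domain.
\end{theoA}

\begin{theoB}[Realization on a standard linear domain, \cite{MR2}]
Every $1$-admissible sequence is realized by a prenormalized parabolic generalized Dulac germ of formal class $(2,m,\rho)$ on a standard linear domain.
\end{theoB}

The two theorems are proved together in Sections~\ref{sec:cocycle}--\ref{sec:B}. Section~\ref{sec:C}, which is not needed for them, adds the following statement.

\begin{theoC}[Expansions on a standard quadratic domain]
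The germ in Theorem~A can be chosen to be a parabolic generalized Dulac germ. If $m\le-1$, or $m=\rho=0$, it can be chosen to be a parabolic Dulac germ.
\end{theoC}

For all other $(m,\rho)$, formula \eqref{eq:pre} contains a positive power of $\bl$, so no Dulac germ satisfies it. Theorem~C therefore answers, for prenormalized germs, the two questions in \cite[Section~6]{MR2}.

\section{Realization of cocycles with a weight}\label{sec:cocycle}

We treat both types of domain at once. For $A\ge3$, let
$$\Omega_A=\{\zeta:\ x>A(1+|y|)^\kappa\}.$$
For $\kappa=1$ this is a standard linear domain. For $\kappa=\frac12$ it contains the standard quadratic domain with $C=2A$ and $R$ large, since there $x>C(|\eta+1|/2)^{1/2}$ and $1+|y|\le2|\eta+1|$. The unit disc around any point of $\Omega_{3A}$ lies in $\Omega_A$. On $\Omega_A$ we have $x>A$ and $|y|<x^2$. Hence
\begin{equation}\label{eq:pow}
\zeta^n=O(e^{\varepsilon x})\qquad\text{for all }n\in\mathbb Z,\ \varepsilon>0.
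\end{equation}
Unless a smaller set is named, $O$ and $o$ are uniform in $y$, as $x\to+\infty$.

Our weight is
$$W(\zeta)=e^{2\zeta}\quad\text{if }\kappa=\tfrac12,\qquad W(\zeta)=e^{\zeta^2}\quad\text{if }\kappa=1.$$
For $\kappa=1$ we have $|y|<x/3$, so $|W|\ge e^{8x^2/9}$. In both cases,
\begin{equation}\label{eq:W}
e^{2x}\le|W|\le e^{x^2}\quad\text{on }\Omega_A.
\end{equation}

Let $E=e^\zeta\zeta^m=z^{-1}\bl^{-m}$, and let $\theta=y+m\arg\zeta$ be its argument. Then $\theta(\bar\zeta)=-\theta(\zeta)$ and
\begin{equation}\label{eq:grad}
|\nabla\theta|=|E'/E|=|1+m\bl|\le1+|m|.
\end{equation}
In place of countably many petals, we cover $\Omega_A$ by two open sets:
$$U^\pm=\{\zeta\in\Omega_A:\ \pm\cos\theta>-\tfrac12\}.$$
Their intersection $U$ is the disjoint union, over $j\in\mathbb Z$, of the open subsets
$$U_0^j=\big\{|\theta+(4j-3)\tfrac\pi2|<\tfrac\pi6\big\},\qquad U_\infty^j=\big\{|\theta+(4j-1)\tfrac\pi2|<\tfrac\pi6\big\}$$
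of $\Omega_A$. Conjugation exchanges $U_\infty^j$ and $U_0^{1-j}$. A \emph{cocycle} is a holomorphic function $G$ on $U$ with
$$\|G\|:=\sup_Ue^x|WG|<\infty.$$

\begin{prop}[Realization of cocycles]\label{prop:split}
There are linear operators $L^\pm$, taking cocycles to holomorphic functions on $U^\pm$ and real cocycles to real functions, such that
$$L^-G-L^+G=G\ \text{ on }U,\qquad |L^\pm G|\le M\|G\|/|W|\ \text{ on }U^\pm.$$
The constant $M$ does not depend on $A$.
\end{prop}

\begin{proof}
Let $\chi=\chi_0(\cos\theta)$, where $\chi_0:\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,-\frac14]$ and to $0$ on $[\frac14,\infty)$. Write $\bar\partial=\partial/\partial\bar\zeta$. The function $\phi=WG\,\bar\partial\chi$, extended by zero outside $U$, is smooth on $\Omega_A$. By \eqref{eq:grad}, $|\phi|\le c\|G\|e^{-x}$, with $c$ independent of $A$. With $d^2w$ denoting area measure, put
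$$v(\zeta)=\frac1\pi\int_{\Omega_A}\frac{\phi(w)}{\zeta-w}\,d^2w .$$
Estimating separately over $|w-\zeta|<1$ and $|w-\zeta|\ge1$, we get
$$|v|\le\frac{c\|G\|}\pi\Big(2\pi+\int_0^\infty2x^2e^{-x}\,dx\Big)\le4c\|G\|.$$
Moreover, $v$ is smooth and $\bar\partial v=\phi$ on $\Omega_A$. Indeed, for compactly supported $\phi$ this is the Cauchy--Pompeiu formula \cite[Theorem~1.2.2]{Ho}, and an integrable density vanishing near a point contributes a function holomorphic near that point. Define
$$L^+G=v/W-\chi G,\qquad L^-G=v/W+(1-\chi)G,$$
where $\chi G$ and $(1-\chi)G$ are extended by zero, smoothly, to $U^+$ and $U^-$ respectively. Since $\bar\partial(v/W)=G\,\bar\partial\chi$, both functions are holomorphic. Their difference is $G$, and the bound holds with $M=4c+1$. Finally, $W$, $\chi$ and $\bar\partial\chi$ are real and $\Omega_A$ is symmetric, so $L^\pm G$ are real when $G$ is.
\end{proof}

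\section{Proof of Theorem~A}\label{sec:A}

\noindent\emph{Outline.} Lemma~\ref{lem:model} describes the normal form. Lemma~\ref{lem:fix} corrects its Fatou coordinate, and Lemma~\ref{lem:glue} recovers the germ. The whole section is valid for both values of $\kappa$.

\subsection{The main lemmas}
Put $\tau=1/E=z\bl^m$, $\beta=\rho-\frac m2$, and\footnote{The normal form displayed in \cite{MR2} has $\rho+\frac m2$ in place of $\beta$. By Lemma~\ref{lem:model}, it is $\rho-\frac m2$ that produces the coefficient $\rho$ in \eqref{eq:pre}.}
$$\Pnf(\zeta)=\int_1^\zeta E(w)\,dw-\zeta+\beta\log\zeta,\qquad x>0.$$

\begin{lem}[The normal form]\label{lem:model}
The following hold on $\Omega_3$, for large $x$.
\begin{enumerate}
\item $\Pnf=E\,(1+o(1))$ and $\Pnf'=E\,(1+o(1))$.
\item There is a holomorphic map $F_0=\zeta+\tau(1+o(1))$ with $\Pnf\circ F_0=\Pnf+1$. For every $n$, the germ $f_0=e^{-F_0}$ satisfies
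\begin{equation}\label{eq:f0}
f_0(z)=z+\sum_{k=1}^nz^{k+1}P_k(\bl)+O(z\tau^{n+1}),
\end{equation}
where the $P_k$ are real Laurent polynomials, $P_1=-\bl^m$ and $P_2=\rho\bl^{2m+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Integrate $E$ along the segments from $1$ to $\zeta-x/2$ and from there to $\zeta$. The first contributes $O(e^{x/2}|\zeta|^{|m|+1})$, which is $o(E)$ by \eqref{eq:pow}. The second contributes
$$E(\zeta)\int_0^{x/2}e^{-s}(1-s\bl)^m\,ds=E(\zeta)(1+o(1)),$$
because $(1-s\bl)^m=1+O(s\bl)$ for $|s\bl|\le\frac12$. The remaining terms of $\Pnf$ and of $\Pnf'$ are $o(E)$ by \eqref{eq:pow}.

(2) Write $F_0=\zeta+\tau H$, $p=\tau$, $q=\tau\bl$. The Abel equation becomes
\begin{equation}\label{eq:H}
H\int_0^1e^{spH}(1+sqH)^m\,ds-pH+\beta\log(1+qH)=1.
\end{equation}
At $p=q=0$ it reads $H=1$. By the implicit function theorem it has a convergent solution $H(p,q)$ with real coefficients, and comparing linear terms gives $H=1+\frac p2-\rho q+\cdots$. Thus
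$$f_0/z=e^{-pH(p,q)}=1-p+\rho pq+(\text{terms of degree}\ge3).$$
At $(p,q)=(z\bl^m,z\bl^{m+1})$, the homogeneous part of degree $k$ is $z^k$ times a real Laurent polynomial in $\bl$.
\end{proof}

Now fix a $\kappa$-admissible sequence. Decreasing $K_1$, we may assume that $dK_1\le\frac12$. By \eqref{eq:adm}, the principal logarithm defines holomorphic functions
$$g_j(t)=\frac1{2\pi i}\log\frac{h_\infty^j(t)}t,\qquad |g_j(t)|\le d|t|,\qquad |t|<s_j.$$

\begin{lem}[The Fatou coordinates]\label{lem:fix}
For $A$ large, there are real holomorphic functions $R^\pm$ on $U^\pm$, with $|R^\pm|\le1/|W|$, such that $\Psi^\pm=\Pnf+R^\pm$ satisfy
\begin{equation}\label{eq:jump}
\Psi^-=\Psi^++g_j\big(e^{2\pi i\Psi^+}\big)\quad\text{on }U_\infty^j,\ j\in\mathbb Z.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta\in U_\infty^j$ and $r\in\mathbb C$, $|r|<2$. Then $\sin\theta>\sqrt3/2$. By Lemma~\ref{lem:model}(1) and \eqref{eq:pow}, $\operatorname{Im}(\Pnf(\zeta)+r)\ge|E|/2\ge e^{x/2}$ if $A$ is large. The definition of $U_\infty^j$ also gives $|j|\le(1+|m|)(1+|y|)$, so $C|j|^\kappa\le C(1+|m|)x/A\le x/4$ if $A$ is large. Hence, for $A$ large independently of $j$,
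$$\big|e^{2\pi i(\Pnf(\zeta)+r)}\big|\le\exp(-e^{x/2})<K_1\exp(-Ke^{x/4})\le s_j.$$
We can therefore define a holomorphic function $\gamma$ on $U\times\{|r|<2\}$ by
$$\gamma(\zeta,r)=g_j\big(e^{2\pi i(\Pnf(\zeta)+r)}\big)\ \text{ on }U_\infty^j,\qquad\gamma(\zeta,r)=\overline{\gamma(\bar\zeta,\bar r)}\ \text{ on }U_0^{1-j}.$$
It satisfies $|\gamma|\le d\exp(-e^{x/2})$. By Cauchy's inequality, $\partial\gamma/\partial r$ satisfies the same bound for $|r|\le1$.

Let $\mathcal X$ be the set of real holomorphic functions $R$ on $U^+$ with $|R|\le1$. It is complete in the supremum metric. For $R\in\mathcal X$, the function $G_R(\zeta)=\gamma(\zeta,R(\zeta))$ is real and holomorphic on $U$. By \eqref{eq:W},
$$\|G_R\|\le\varepsilon_A,\qquad\|G_R-G_{\tilde R}\|\le\varepsilon_A\sup|R-\tilde R|,$$
where $\varepsilon_A=d\sup_{x>A}\exp(x+x^2-e^{x/2})$ tends to $0$ as $A\to\infty$. Choose $A$ with $M\varepsilon_A\le\frac12$. Since $|W|\ge1$, Proposition~\ref{prop:split} shows that $R\mapsto L^+G_R$ is a contraction of $\mathcal X$ into itself. Let $R^+$ be its fixed point and put $R^-=L^-G_{R^+}$. Then $|R^\pm|\le1/|W|$ and $R^--R^+=G_{R^+}$, which gives \eqref{eq:jump}.
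\end{proof}

Fix such an $A$. Let $D_\zeta$ be the closed disc with center $\zeta$ and radius $r_0=1/(8+8|m|)$. For $B\ge3A$, put $\Omega_B^\pm=\{\zeta\in\Omega_B:\ \pm\cos\theta>-\frac14\}$.

\begin{lem}[The germ]\label{lem:glue}
For $B$ large, there is a real holomorphic map $F$ on $\Omega_B$, with $F(\zeta)\in D_\zeta$, such that $\Psi^\pm\circ F=\Psi^\pm+1$ on $\Omega_B^\pm$ and
\begin{equation}\label{eq:close}
|F(\zeta)-F_0(\zeta)|\le4|\tau(\zeta)|\max_{D_\zeta}|W|^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta\in\Omega_B^\pm$. By \eqref{eq:grad}, the disc of radius $2r_0$ around $\zeta$ lies in $U^\pm$, so $|(R^\pm)'|\le1/r_0$ on $D_\zeta$. Again by \eqref{eq:grad}, $|\tau(\zeta)E-1|\le e^{1/8}-1<\frac14$ on $D_\zeta$. For $B$ large, Lemma~\ref{lem:model}(1) now gives
\begin{equation}\label{eq:der}
|\tau(\zeta)\Psi'(w)-1|\le\tfrac12,\qquad w\in D_\zeta,\quad\Psi\in\{\Psi^\pm,\Pnf\}.
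\end{equation}
We may also assume that $|\tau(\zeta)|<r_0/2$ and $F_0(\zeta)\in D_\zeta$. The map
$$w\mapsto w-\tau(\zeta)\big(\Psi^\pm(w)-\Psi^\pm(\zeta)-1\big)$$
is then $\frac12$-Lipschitz and sends $D_\zeta$ into its interior. So $\Psi^\pm(w)=\Psi^\pm(\zeta)+1$ has exactly one solution $w=F^\pm(\zeta)$ in $D_\zeta$. By uniqueness and the implicit function theorem, $F^\pm$ is real and holomorphic.

If $\zeta\in\Omega_B^+\cap\Omega_B^-$, then $D_\zeta$ lies in a single $U_\infty^j$ or $U_0^j$. In the first case, $e^{2\pi i\Psi^+}$ has the same value at $\zeta$ and at $F^+(\zeta)$. So \eqref{eq:jump} gives $\Psi^-(F^+(\zeta))=\Psi^-(\zeta)+1$, that is, $F^+(\zeta)=F^-(\zeta)$. The second case follows by conjugation. Thus $F^+$ and $F^-$ glue to a map $F$ on $\Omega_B$.

Finally, by \eqref{eq:der} and the two Abel equations,
$$\tfrac12|F-F_0|\le|\tau|\,|\Pnf\circ F-\Pnf\circ F_0|=|\tau|\,|R^\pm-R^\pm\circ F|\quad\text{on }\Omega_B^\pm.$$
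Since $|R^\pm|\le1/|W|$, this proves \eqref{eq:close}.
\end{proof}

\subsection{Proof of Theorem~A}
Put $f=e^{-F}$ on a standard domain contained in $\Omega_B$. Since $F$ is real, $f$ preserves $\mathbb R_+$. By \eqref{eq:close} and \eqref{eq:W},
$$f-f_0=f_0\,(e^{F_0-F}-1)=O(z^3\tau).$$
Together with \eqref{eq:f0} for $n=2$, this gives
$$f-z+z^2\bl^m-\rho z^3\bl^{2m+1}=O(z^4\bl^m)+O(z^4\bl^{3m}),$$
and \eqref{eq:pre} follows by \eqref{eq:pow}.

We check that $\Psi^\pm$ give the Fatou coordinates of $f$. Fix $j$. Let $S_j^\pm$ be a sector of opening $10\pi/9$ with the same bisector as $V_j^\pm$; in the $\zeta$-chart it is a horizontal half-strip. There $\theta-y\to0$, and $\cos\frac{5\pi}9>-\frac14$. So $S_j^\pm\subset\Omega_B^\pm\cap V_j^\pm$ if the radius is small.

Both $\Psi_j^+$ and $\Psi^+$ are asymptotic to $E$ on a slightly wider half-strip. By Cauchy's inequality, the quotient $\Lambda=(\Psi_j^+)'/(\Psi^+)'$ tends to $1$ as $z\to0$ in $S_j^+$. By the Abel equations, $\Lambda$ is constant along orbits that stay in $S_j^+$. In the coordinate $w=1/z$ on $S_j^+$, the germ is $w\mapsto w+\bl^m(1+o(1))$, and $\arg\bl\to0$. So the cone $|\arg(w-w_0)|<\pi/4$ is forward invariant for large $w_0>0$. It lies in the petal, so its orbits tend to $z=0$. Hence $\Lambda=1$ on the cone, and therefore on $S_j^+$. The same argument, with $f^{-1}$ and $w=-1/z$, applies on $S_j^-$. We may thus choose the additive constants so that $\Psi_j^\pm=\Psi^\pm$ on $S_j^\pm$ for all $j$.

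Near $z=0$, the two rays in \eqref{eq:horn} lie in $S_{j-1}^+\cap S_j^-\cap U_0^j$ and in $S_j^-\cap S_j^+\cap U_\infty^j$ respectively. Exponentiating \eqref{eq:jump} gives the second line of \eqref{eq:horn}. Conjugating it, and using \eqref{eq:sym} and the reality of $\Psi^\pm$, gives
$$e^{-2\pi i\Psi^-}=(h_0^{1-j})^{-1}\big(e^{-2\pi i\Psi^+}\big)$$
along the conjugate ray. This is the first line of \eqref{eq:horn}, with index $1-j$. So $f$ realizes the given sequence. For $\kappa=\frac12$, this is Theorem~A.\qed

\section{Proof of Theorem~B}\label{sec:B}

Take $\kappa=1$. Section~\ref{sec:A} gives a prenormalized germ $f$ that realizes the sequence on the standard linear domain $\Omega_B$. Now $|W|\ge e^{8x^2/9}$, so \eqref{eq:close} gives
$$f-f_0=O\big(e^{-8(x-1)^2/9}\big)=O(z^n)\quad\text{for every }n.$$
By \eqref{eq:f0} and \eqref{eq:pow}, uniformly on $\Omega_B$ and for every $n$,
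$$f(z)=z+\sum_{k=1}^nz^{k+1}P_k(\bl)+o(z^{n+3/2}).$$
The $P_k$ are real Laurent polynomials, so $f$ satisfies Definition~\ref{def:gD} with $\alpha_k=k+1$.\qed

\section{Complement: proof of Theorem~C}\label{sec:C}

Take $\kappa=\frac12$, so that $W=z^{-2}$. On a quadratic domain, the Phragm\'en--Lindel\"of principle rules out a weight with $1/W$ flat. Instead, we separate the sheets of $\Omega_A$ over the $z$-plane by the function $z^\nu:=e^{-\nu\zeta}$, $\nu=\sqrt2$, and integrate in the $z$-plane.

\begin{prop}[Realization of cocycles with an expansion]\label{prop:split2}
Replace the norm of cocycles by $\|G\|=\sup_Ue^{x^4}|G|$. Then Proposition~\ref{prop:split} holds with operators having the following additional property. For every real cocycle $G$ and every $n\ge3$, there is a real polynomial $Q_n$ in $z$ and $z^\nu$ such that $L^\pm G=Q_n+O(z^n)$ on $U^\pm$.
\end{prop}

\begin{proof}
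View $z=e^{-\zeta}$ as a complex number in the unit disc, and as a local coordinate on $\Omega_A$. With $\chi$ as before, put $\phi=G\,\partial\chi/\partial\bar z$, extended by zero. Then $|\phi|\le c\|G\|e^{x-x^4}$.

For $0<|w|<1$, let $\zeta_1,\dots,\zeta_N$ be the points of $\Omega_A$ at which $z=w$. They have real part $x=-\log|w|$, and any two differ by $2\pi ik$ with $0<|k|<N\le x^2$. Since $|2k^2-l^2|\ge1$ for all $l\in\mathbb Z$, we have $\operatorname{dist}(k\nu,\mathbb Z)\ge1/(4|k|)$, and so $|e^{2\pi ik\nu}-1|\ge1/|k|$. The nodes $e^{-\nu\zeta_l}$ thus lie in the unit disc at mutual distances at least $e^{-\nu x}x^{-2}\ge e^{-3x}$.

Let $\sum_k\phi_k(w)T^k$ be the polynomial of degree less than $N$ with values $\phi(\zeta_l)$ at these nodes (zero if $N=0$). The functions $\phi_k$ are measurable, and $\phi=\sum_k\phi_k(z)z^{k\nu}$ on $\Omega_A$. By Lagrange's formula, for every $n\geq0$,
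\begin{equation}\label{eq:flat}
\sum_k|\phi_k(w)|\le N(2e^{3x})^{N-1}c\|G\|e^{x-x^4}\le c\|G\|e^{4x^3+x-x^4}\le c_n\|G\|\,|w|^n,
\end{equation}
with $c_n$ independent of $A$. Define
$$v(\zeta)=\sum_{k\ge0}\frac{z^{k\nu}}\pi\int_{|w|<1}\frac{z^2}{w^2(z-w)}\,\phi_k(w)\,d^2w .$$
We have $\int_{|w|<1}|z-w|^{-1}d^2w\le4\pi$ and $|z^\nu|\le e^{-3}$. By \eqref{eq:flat}, the series therefore converges uniformly to a continuous function, and $|v|\le4c_2\|G\||z|^2$. Termwise, $\partial v/\partial\bar z=\sum_k\phi_k(z)z^{k\nu}=\phi$ in the sense of distributions. By Weyl's lemma, $L^+G=v-\chi G$ and $L^-G=v+(1-\chi)G$ are holomorphic. They have the required difference and bound. If $G$ is real, then $\phi_k(\bar w)=\overline{\phi_k(w)}$, so they are real.

Finally, insert in $v$ the identity
$$\frac{z^2}{w^2(z-w)}=-\sum_{l=2}^{n-1}\frac{z^l}{w^{l+1}}+\frac{z^n}{w^n(z-w)}.$$
By \eqref{eq:flat}, the last term and the terms with $k\ge n$ contribute $O(z^n)$. The rest is a real polynomial $Q_n=\sum c_{lk}z^{l+k\nu}$. Since also $G=O(z^n)$, the expansion follows.
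\end{proof}

\begin{proof}[Proof of Theorem~C]
Use these operators in Section~\ref{sec:A}. The only change is that now $\varepsilon_A=d\sup_{x>A}\exp(x^4-e^{x/2})$, which still tends to $0$. We obtain a prenormalized realizing germ $f=e^{-F}$, with $\Psi^\pm=\Pnf+Q_n+O(z^n)$ for every $n\geq3$.

For $F_n=\zeta+\tau H$, the Abel equation of $\Pnf+Q_n$ is \eqref{eq:H} with
$$\sum c_{lk}z^{l+k\nu}\big(e^{-(l+k\nu)pH}-1\big)$$
added on the left. The implicit function theorem solves it, for large $x$, by a real convergent series $H_n(\tau,\tau\bl,z,z^\nu)$. Then $\Psi^\pm\circ F_n=\Psi^\pm\circ F+O(z^n)$ on $\Omega_B^\pm$, so $F-F_n=O(z^n)$ by \eqref{eq:der}. Hence
$$f=z\exp\big(-\tau H_n(\tau,\tau\bl,z,z^\nu)\big)+O(z^{n+1}).$$
All four arguments of $H_n$ are $O(z^{1/2})$. Truncating the Taylor series at degree $2n$, we write $f$, up to a uniform $O(z^{n+1})$, as a finite sum of terms $z^\lambda P(\bl)$. Here $\lambda\in\mathbb Z_{\ge1}+\nu\mathbb Z_{\ge0}$, and $P$ is a real Laurent polynomial. The terms with $\lambda\le n$ are determined by the asymptotics of $f$ on $\mathbb R_+$, so they do not change when $n$ increases. Thus $f$ satisfies Definition~\ref{def:gD}, uniformly on $\Omega_B$.

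If $m\le-1$, neither $\tau$ nor $\tau\bl$ contains a positive power of $\bl$. If $m=\rho=0$, then $\tau=z$ and $q$ does not occur in \eqref{eq:H}. In both cases all coefficients are polynomials in $\bl^{-1}$, and $f$ is a parabolic Dulac germ.
\end{proof}

\end{document}
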